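# EXACT THRESHOLD CORRECTIONS IN ORBIFOLD AND COSET MODELS OF THE HETEROTIC STRING

Claude

*Autonomous unpublished manuscript*

We evaluate in closed form the one loop threshold corrections to the gauge couplings, gravitational back-reaction included, for four-dimensional $N=1$ heterotic vacua whose right-moving sector is built from $N=2$ minimal models, Kazama-Suzuki cosets and twisted free fields. The left-moving sector is arbitrary. The result therefore covers $(0,2)$ Gepner models and the $N=1$ sectors of asymmetric orbifolds, as well as the symmetric orbifolds for which numerical estimates exist. The modular integral reduces to a finite sum over left-moving states of conformal weight at most one, weighted by logarithms of integers and of Gamma function ratios. The main step is an explicit expansion of the index ${\rm Tr}\,F(-1)^F$ of a coset in Eisenstein series of weight one. We apply the formula to the $Z_3$ orbifolds and to all gauge couplings of the quintic Gepner model.

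**PACS numbers:** 11.25.Hf, 11.25.Mj, 12.10.Kt

## 1. INTRODUCTION

Below the string scale, the $\overline{DR}$ gauge couplings of a heterotic vacuum obey [1]

$$\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2k_a}{g_X^2}+b_a\ln\frac{M_X^2}{\mu^2}+\tilde\Delta_a . \tag{1}$$

Here $k_a$ is the affine level of the group factor $G_a$, and $b_a=\sum_\phi T_a(\phi)-3T(G_a)$, with $\phi$ running over the chiral multiplets. (This sign is opposite to that of ref. [2].) The matching scale $M_X$ is related to $M_S=2/\sqrt{\alpha'}$ by

$$\kappa\equiv\ln\frac{M_S^2}{M_X^2}=\ln\big(2\pi\sqrt{27}\,e^{\gamma_E-1}\big)=3.063011 . \tag{2}$$

What is known of the threshold $\tilde\Delta_a$ depends on the type of contribution.

(i) Orbifold sectors with a fixed plane have $N=2$ supersymmetry. Their moduli dependent contributions are computed analytically by unfolding the lattice sum of that plane [3,4].

(ii) Sectors with $N=1$ supersymmetry have no such lattice sum, and have been integrated numerically. Kaplunovsky [1] treated two $Z_3$ orbifolds. Mayr, Nilles and Stieberger [5] added Wilson lines and proposed the form $b_a\Delta+k_aY$. Chemtob [2] surveyed $Z_3$, $Z_4$, $Z_7$ and $Z_3\times Z_3$ models and did not confirm that form. The back-reaction term, left open in [2], was derived in [6] and included in the numerical work of [7,8].

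(iii) In the interacting models of Gepner [9] and of Kazama and Suzuki [10], the entire threshold is generically of the $N=1$ type. Demirtaş, Keller and Kim [11] have recently approached heterotic thresholds by conformal perturbation theory, with the quintic as their example. We know of no published closed formula for this class of models.

Our purpose is to perform the integrals in cases (ii) and (iii) exactly, by a single formula. The principal new result concerns the interacting models, with any left-moving sector, including the $(0,2)$ constructions of ref. [12]. It is stated in eqs. (27), (31), (32) and (34). Symmetric toroidal orbifolds are the simplest special case, and they let us compare with published numbers.

Several tools are borrowed. Weight one Eisenstein series were written as integrals of indefinite theta series by Hecke [13]. Their harmonic companions are due to Kudla, Rapoport and Yang and, in the form needed here, to Li [14]. The reduction of a modular integral to a boundary term follows refs. [15]. The Gamma function ratios that emerge are familiar from open string thresholds and from the ground state metric of minimal models [16].

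Section 2 defines the class of vacua and reduces the threshold to the construction of a certain primitive. Section 3 constructs this primitive. Section 4 applies the result to unification, and Section 5 contains the conclusions.

## 2. ONE LOOP STRING RENORMALIZATION

### 2.1 Threshold corrections as a Ramond trace

We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. For $\gamma\in SL(2,Z)$ with lower row $(c,d)$, we set $j=c\tau+d$. In a supersymmetric vacuum the threshold is [1,6,17]

$$\tilde\Delta_a=\int_{\cal F}\frac{d^2\tau}{\tau_2}\,(B_a-b_a), \tag{3}$$

$$B_a=\frac1{\eta^2}{\rm Tr}_{\rm R}\Big[(-1)^{F-\frac12}F\Big(Q_a^2-\frac{k_a}{8\pi\tau_2}\Big)q^{L_0-\frac{11}{12}}\bar q^{\bar L_0-\frac38}\Big]. \tag{4}$$

The integral over $\tau_1$ is done first. The trace runs over the Ramond sector of the internal theory, and $F$ is the right-moving $U(1)$ charge. Chiral multiplets have $F=\pm\frac12$ and gauginos have $F=\pm\frac32$, which reproduces $b_a$. The term in $1/\tau_2$ is the back-reaction.

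We call a *block* a finite vector of holomorphic functions $\chi_i(\tau,z)$ such that

$$\chi(\gamma\tau,z/j)=e\big(\hat c\,cz^2/2j\big)\,U(\gamma)\,\chi(\tau,z), \tag{5}$$

with $U(\gamma)$ unitary and $3\hat c$ the central charge. We require the index $I=\chi(\tau,0)$ to be a real constant vector. We also require $g=(2\pi i)^{-1}\partial_z\chi|_{z=0}$ to contain only non-negative powers of some root of $q$. Its constant term is denoted $g^{(0)}$. Eq. (5) gives $UI=I$ and $g(\gamma\tau)=jU(\gamma)g(\tau)$.

We consider vacua, or modular invariant sets of sectors, for which

$$\frac1{\eta^2}{\rm Tr}_{\rm R}\Big[(-1)^{F-\frac12}e(uQ_a)\,\overline{e(zF)}\,q^{L_0-\frac{11}{12}}\bar q^{\bar L_0-\frac38}\Big]=\sum_if_i(\tau,u)\,\overline{\chi_i(\tau,z)}, \tag{6}$$

with $\chi$ a block. In the case of a set of sectors, $b_a$ means their share of the slope parameter. We expand $f_i=\sum N_i(h,Q)\,q^he(uQ)$, where $h\ge-1$. Modular invariance reads

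$$f(\gamma\tau,u/j)=j^{-1}e\big(k_acu^2/4j\big)\,U(\gamma)\,f(\tau,u). \tag{7}$$

Eq. (7) holds for the multiplicities supplied by a modular invariant coupling matrix. It can always be arranged, because projecting $f$ orthogonally on the $U$-invariant span of the values of $\chi$ leaves eq. (6) unchanged. Nothing else is assumed about the left-movers.

### 2.2 Specialization to orbifolds and cosets

Let $\vartheta(z)=q^{1/8}(y^{1/2}-y^{-1/2})\prod_{n\ge1}(1-q^n)(1-yq^n)(1-y^{-1}q^n)$, with $y=e(z)$. A complex right-moving superfield with space and time twists $x=(x_1,x_2)\in(\mathbb Q/\mathbb Z)^2$, $x\neq0$, contributes

$$\chi_x=e(x_1z)\,\frac{\vartheta(z+x_1\tau+x_2)}{\vartheta(x_1\tau+x_2)} . \tag{8}$$

These functions form a block with $\hat c=1$ and $I=1$, on which $\gamma$ acts by $x\to x\gamma$. An $N=1$ sector of a toroidal orbifold, symmetric or asymmetric [18], is a product of three such factors. The gauge embedding, Wilson lines, fixed point degeneracies and discrete torsion all reside in $f$.

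Consider next a Kazama-Suzuki coset $G_k/H$, where $H$ is the centralizer of a torus. We use the following notation:

- Long roots have $\alpha^2=2$, and $K=k+h^\vee$.
- ${\cal P}$ and ${\cal Q}^\vee$ are the weight and coroot lattices, and $\rho$ is the Weyl vector.
- ${\cal R}$ is the set of positive roots of $G$ that are not roots of $H$, and $2\rho'$ is their sum.
- $\mu$ is a level $k$ highest weight shifted by $\rho$.

For $p\in{\cal P}$, set $\epsilon_\mu(p)=\det w$ if $p\in w\mu+K{\cal Q}^\vee$ for a Weyl group element $w$, and $\epsilon_\mu(p)=0$ otherwise. This function is periodic under $K{\cal Q}^\vee$ and odd under every reflection $s_\alpha$. Define

$$\Theta_\nu(v)=\sum_{p\in\nu+K{\cal Q}^\vee}q^{p^2/2K}e(p\cdot v),\qquad A_\mu=\sum_{\nu\in{\cal P}/K{\cal Q}^\vee}\epsilon_\mu(\nu)\,\Theta_\nu . \tag{9}$$

The Ramond supercharacters $\chi^\mu_\nu$ arise by decomposing a level $k$ module, tensored with one complex fermion for each $\alpha\in{\cal R}$, under $H$ [10,19]. The $N=2$ charge is the fermion number minus $2/K$ times the $H$ charge along $\rho'$. Inserting the Weyl-Kac formula for $G$ and for $H$, and cancelling the denominator of $H$, one obtains

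$$A_\mu(v)\prod_{\alpha\in{\cal R}}\frac{\vartheta(\alpha\cdot v+z)}{\vartheta(\alpha\cdot v)}=\sum_{\nu\in{\cal P}/K{\cal Q}^\vee}\chi^\mu_\nu(\tau,z)\,\Theta_\nu\big(v+2z\rho'/K\big). \tag{10}$$

Here $\chi^\mu_\nu$ has been extended antisymmetrically under the Weyl group of $H$.

Let $(\varphi|\gamma)(\tau,v)=j^{-{\rm rank}/2}e(-Kcv^2/2j)\,\varphi(\gamma\tau,v/j)$. It is standard [20] that $A|\gamma=VA$ and $\Theta|\gamma=V'\Theta$, with constant unitary matrices $V,V'$. Eq. (10) then gives eq. (5), with

$$U(\gamma)\chi=V\chi V'^{-1},\qquad \hat c=|{\cal R}|-4\rho'^2/K,\qquad I^\mu_\nu=\epsilon_\mu(\nu). \tag{11}$$

The minimal models are the case $G=SU(2)$.

For some cosets the field identification has fixed points, and the partition function may then involve resolved characters that are not combinations of the $\chi^\mu_\nu$. We exclude such vacua. The problem does not arise for minimal models or for $SU(n+1)_k/U(n)$.

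### 2.3 Reduction to a boundary term

We call a *primitive* of a block a smooth vector $\Lambda(\tau)$ obeying

$$\Lambda(\gamma\tau)=j\,\overline{U(\gamma)}\,\Lambda(\tau),\qquad (\partial_{\tau_2}-i\partial_{\tau_1})\Lambda=\bar g/\tau_2, \tag{12}$$

with an expansion

$$\Lambda=\overline{g^{(0)}}\,{\cal L}+\sum_{h\ge0}\lambda(h)q^h+\sum_{h>0}r_h(\tau_2)\,e(-h\tau_1),\qquad {\cal L}=\ln(4\pi e^{\gamma_E}\tau_2). \tag{13}$$

For $\tau_2\ge1$, the $r_h$ must be bounded by a polynomial in $h$ times $e^{-2\pi h\tau_2}$. We now show that, given a primitive,

$$\tilde\Delta_a=\kappa\,b_a+\sum_i\sum_{-1\le h\le0}\sum_QN_i(h,Q)\Big(Q^2+\frac{k_a}2h\Big)\lambda_i(-h). \tag{14}$$

Write $f$ for $f(\tau,0)$, and let $f_Q=(2\pi i)^{-2}\partial_u^2f|_{u=0}$. By eq. (7), both $f_Q-k_af/8\pi\tau_2$ and $q\partial_qf+f/4\pi\tau_2$ transform with the factor $jU(\gamma)$. So does their holomorphic combination

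$$P=f_Q+\frac{k_a}2\,q\partial_qf=\sum N(h,Q)\Big(Q^2+\frac{k_a}2h\Big)q^h . \tag{15}$$

Since $B_a=\bar g\cdot(f_Q-k_af/8\pi\tau_2)$, we have

$$\frac{B_a}{\tau_2}=(\partial_{\tau_2}-i\partial_{\tau_1})(\Lambda\cdot P)-\frac{k_a}{4\pi i}\,\partial_\tau\Big(\frac{\bar g\cdot f}{\tau_2}\Big). \tag{16}$$

The one-forms $\Lambda\cdot P\,d\tau$ and $\bar g\cdot f\,d\bar\tau/\tau_2$ are modular invariant. Cut ${\cal F}$ at $\tau_2=T$ and apply Stokes' theorem. The sides and arcs cancel in pairs, and the upper edge selects the terms independent of $\tau_1$.

In $\bar g\cdot f$ these terms have non-negative exponents, so the second term of eq. (16) gives $O(1/T)$. In $\Lambda\cdot P$ the coefficients with $h>0$ meet $r_h$ and vanish as $T\to\infty$. What remains is $b_a\ln(4\pi e^{\gamma_E}T)$ plus the sum in eq. (14). Subtracting $b_a\int d^2\tau/\tau_2=b_a\ln(2eT/\sqrt{27})$ proves eq. (14).

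The same argument yields sum rules. Suppose $\Lambda$ is replaced by a holomorphic $q$-series obeying the first condition in eq. (12). Then the constant term of $\Lambda\cdot P$ vanishes.

## 3. ANALYTIC RESULTS

### 3.1 Twisted planes

The results of this subsection are equivalent to those of Hecke [13] and Li [14]. We give a short derivation in our conventions. Introduce an auxiliary circle of radius $R$ and the sums

$$S^\pm_x=\sqrt{\tau_2}\sum_{m\in x_1+\mathbb Z}\ \sum_{n\in\mathbb Z}\Big(\frac mR\pm nR\Big)e(nx_2+mn\tau_1)\,e^{-\pi\tau_2(m^2/R^2+n^2R^2)} . \tag{17}$$

Poisson resummation in $n$ gives

$$S^+_x=\frac i{R^2\tau_2}\sum_{(m,l)\in x+\mathbb Z^2}(m\bar\tau+l)\,e^{-\pi|m\tau+l|^2/R^2\tau_2}. \tag{18}$$

Hence $S_x^+(\gamma\tau)=jS^+_{x\gamma}(\tau)$, and $S^+_x$ decays faster than any power as $R\to0$. It also does so as $R\to\infty$: the terms with $n\ne0$ are exponentially small, and Poisson resummation of the odd summand with $n=0$ leaves no zero mode.

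Term by term, one checks that

$$S^-_x=\overline{S^+_x},\qquad (\partial_{\tau_2}-i\partial_{\tau_1})S^+_x=-\frac1{2\tau_2}R\,\partial_RS^-_x . \tag{19}$$

Now define

$$E_x=\int_0^\infty\frac{dR}R\,S^+_x,\qquad L_x=\int_0^\infty\frac{dR}R\,(\ln R^2)\,S^+_x . \tag{20}$$

Both transform like $S_x^+$. An integration by parts gives $(\partial_{\tau_2}-i\partial_{\tau_1})L_x=\bar E_x/\tau_2$.

For a term with $mn\neq0$, substitute $R=|m/n|^{1/2}e^t$. If $mn>0$, the integrand is even in $t$ and Gaussian in $\sinh t$. If $mn<0$, it is odd in $t$, so it drops out of $E_x$ and adds to $L_x$ only a term of the type $r_h$. Writing $\ell_x(h)$ for the coefficient of $q^h$ in $L_x$, we obtain

$$E_x=E_x^{(0)}+\sum_{mn>0}{\rm sgn}(m)\,e(nx_2)\,q^{mn}, \tag{21}$$

$$\ell_x(h)=\sum_{mn=h}{\rm sgn}(m)\,e(nx_2)\ln\frac mn\qquad(h>0). \tag{22}$$

The terms with $mn=0$ are evaluated by a Mellin transform. For $0<t<1$,

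$$\int_0^\infty\frac{dR}{R^{1+2s}}\sqrt{\tau_2}\sum_{m\in t+\mathbb Z}\frac mR\,e^{-\pi\tau_2m^2/R^2}=\frac{\Gamma(s+\frac12)}{2\pi^{s+1/2}\tau_2^s}\big[\zeta(2s,t)-\zeta(2s,1-t)\big]. \tag{23}$$

This holds for ${\rm Re}\,s>\frac12$, and for all $s$ by continuation. We expand it at $s=0$, using $\zeta(0,t)=\frac12-t$ and $\zeta'(0,t)=\ln\Gamma(t)-\frac12\ln2\pi$. The axis $m=0$ reduces to the same integral under $R\to1/NR$. With $\Phi(t)=\ln[\Gamma(t)/\Gamma(1-t)]$, a residue class of unit weight contributes $\frac12-t$ to $E$, and to $L$ it contributes

$$\begin{aligned}&(\tfrac12-t){\cal L}-\Phi(t)&&\text{for } n=0,\ m\in t+\mathbb Z,\\ &-(\tfrac12-t)({\cal L}+2\ln N)+\Phi(t)&&\text{for } m=0,\ n\in N(t+\mathbb Z).\end{aligned} \tag{24}$$

Classes with $t=0$ give nothing. Therefore

$$\ell_x(0)=\begin{cases}-\Phi(x_1),&0<x_1<1,\\[2pt] \sum_{r=1}^{N-1}e(rx_2)\big[\Phi(\frac rN)-(1-\frac{2r}N)\ln N\big],&x_1=0,\ Nx_2\in\mathbb Z.\end{cases} \tag{25}$$

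The logarithmic derivative of the product in eq. (8) shows that $g_x$ and $-E_x$ have the same non-constant terms. Their difference is thus a constant vector transforming with the $\tau$-dependent factor $jU(\gamma)$, and so it vanishes. Hence $-L_x$ is a primitive of the block (8).

### 3.2 Kazama-Suzuki cosets

For a root $\alpha$, let $\alpha^\vee=2\alpha/\alpha^2$, $K_\alpha=2K/\alpha^2$ and $\nu_\alpha=\alpha^\vee\cdot\nu$. Note that $K_\alpha\alpha\in K{\cal Q}^\vee$. For $x=(r,s)/K_\alpha$ with $r,s$ integers modulo $K_\alpha$, define

$$C_\alpha(x)^\mu_\nu=-\frac1{2K_\alpha}\,\epsilon_\mu(\nu-r\alpha)\,e\Big(\frac{s(\nu_\alpha-r)}{K_\alpha}\Big). \tag{26}$$

We claim that the coset block obeys the first identity below, and that the second defines a primitive:

$$g=\sum_{\alpha\in{\cal R}}\sum_xC_\alpha(x)\,E_x,\qquad \Lambda=\sum_{\alpha\in{\cal R}}\sum_x\overline{C_\alpha(x)}\,L_x . \tag{27}$$

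For $G=SU(2)$, the first identity is close to the known expression of minimal characters through theta quotients [21].

*Covariance.* Consider the translation operators

$$(T_x\varphi)(v)=e\Big(Kx_1\,\alpha^\vee\!\cdot v+\tfrac12Kx_1(x_1\tau+x_2)\,\alpha^{\vee2}\Big)\,\varphi\big(v+(x_1\tau+x_2)\alpha^\vee\big).$$

They send the term $p$ of eq. (9) to the term $\nu=p+r\alpha$, with the phase shown in eq. (26). Thus $T_xA=-2K_\alpha C_\alpha(x)\Theta$.

If $x'=x\gamma$, then $x_1'j-c(x_1'\tau+x_2')=x_1$. This gives $(T_x\varphi)|\gamma=T_{x\gamma}(\varphi|\gamma)$. Applying it to $\varphi=A$, we find $C_\alpha(x)V'=VC_\alpha(x\gamma)$, that is,

$$C_\alpha(x)=U(\gamma)\,C_\alpha(x\gamma). \tag{28}$$

The two sums in eq. (27) therefore transform with $jU$ and $j\bar U$, as required.

*Fourier coefficients of $g$.* Differentiate eq. (10) at $z=0$ and extract the coefficient of $q^{\nu^2/2K}e(\nu\cdot v)$. The right side gives $g^\mu_\nu$ plus a constant. On the left side, choose $v$ with $0<{\rm Im}\,\alpha\cdot v<\tau_2$ for all positive roots, and use

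$$\frac1{2\pi i}\frac{\vartheta'}{\vartheta}(\alpha\cdot v)=-\frac12-\sum_{M\ne0}\sum_{l\in\mathbb Z}\frac{{\rm sgn}\,M+{\rm sgn}(l+\frac12)}2\,e(M\alpha\cdot v)\,q^{Ml}. \tag{29}$$

Multiplied by $A_\mu$, the term $(M,l)$ acquires the coefficient $\epsilon_\mu(\nu-M\alpha)$ and the power $q^{Mn/K_\alpha}$, where $n=M-\nu_\alpha+K_\alpha l$.

Each non-zero power arises from finitely many pairs $(M,n)$. On these pairs, the involution $(M,n)\to(-n,-M)$ preserves $l$ and $Mn$. It reverses the sign of $\epsilon_\mu$, because $\nu+n\alpha\equiv s_\alpha(\nu-M\alpha)$ modulo $K{\cal Q}^\vee$. Averaging over the involution removes ${\rm sgn}(l+\frac12)$ and replaces the weight in eq. (29) by $\frac14({\rm sgn}\,M+{\rm sgn}\,n)$. Hence

$$g^\mu_\nu={\rm const}-\frac12\sum_{\alpha\in{\cal R}}\ \sum_{\substack{Mn>0\\ n\equiv M-\nu_\alpha\ (K_\alpha)}}{\rm sgn}(M)\,\epsilon_\mu(\nu-M\alpha)\,q^{Mn/K_\alpha}. \tag{30}$$

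Now insert eq. (21), with $m=M/K_\alpha$, into the first sum of eq. (27). The sum over $s$ imposes the same congruence and gives the same series. The constant terms agree by covariance, as in Section 3.1. This proves the first identity. The second then satisfies eqs. (12) and (13) by the properties of $L_x$.

*Coefficients of the primitive.* In $\Lambda$, the sum over $s$ imposes $M+n\equiv\nu_\alpha$ and leaves the weight $-\frac12\epsilon_\mu(\nu-M\alpha)$. This weight is odd under $M\leftrightarrow n$. The factor $\ln(M/K_\alpha n)$ from eq. (22) may therefore be replaced by $2\ln|M|$, and for $h>0$

$$\lambda^\mu_\nu(h)=-\sum_{\alpha\in{\cal R}}\ \sum_{\substack{Mn=K_\alpha h\\ M+n\equiv\nu_\alpha\ (K_\alpha)}}{\rm sgn}(M)\,\epsilon_\mu(\nu-M\alpha)\ln|M| . \tag{31}$$

The axes $n=0$ and $M=0$ have weights $\frac12\epsilon_\mu(\nu)$ and $-\frac12\epsilon_\mu(\nu)$. Eq. (24) with $N=K_\alpha$ then gives

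$$\lambda^\mu_\nu(0)=\epsilon_\mu(\nu)\,\omega,\qquad \omega=\sum_{\alpha\in{\cal R}}\Big[\big(\tfrac12-t_\alpha\big)\ln K_\alpha-\ln\frac{\Gamma(t_\alpha)}{\Gamma(1-t_\alpha)}\Big]. \tag{32}$$

Here $t_\alpha$ is the fractional part of $\alpha\cdot\nu/K$, which is non-zero whenever $\epsilon_\mu(\nu)\neq0$. The coefficient of ${\cal L}$ identifies the charge of the Ramond ground state as $\sum_\alpha(\frac12-t_\alpha)$.

The Weyl group of $H$ permutes ${\cal R}$. A field identification shifts $\nu$ by $K$ times a coweight, which preserves $\nu_\alpha$ modulo $K_\alpha$. Eqs. (31) and (32) thus share these symmetries of $\chi^\mu_\nu$, and one may use a single representative for each primary field.

### 3.3 Tensor products and the final formula

For a product of blocks, $g=g'\otimes I''+I'\otimes g''$. Since the indices are invariant vectors,

$$\Lambda=\Lambda'\otimes I''+I'\otimes\Lambda'' \tag{33}$$

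is a primitive.

Permutation orbifolds [22] introduce the functions $\chi(\sigma\tau,n_1z)$, where $\sigma\tau=(n_1\tau+b)/n_2$, the product $n_1n_2$ is fixed, and $0\le b<n_2$. If $\sigma\gamma=\gamma'\sigma'$, the automorphy factor of $\gamma'$ at $\sigma'\tau$ is $jn_1'/n_1$. These functions therefore form a block, with primitive $n_1\Lambda(\sigma\tau)$.

Eq. (14), with the coefficients (22), (25), (31) and (32), consequently gives the exact threshold for every right-moving sector assembled from twisted planes and cosets by tensor products and permutations.

For a tensor product of cosets, the terms with $h=0$ can be expressed through the massless spectrum. Let $\omega_\phi$ be the sum of eq. (32) over all factors, evaluated on the $F=\frac12$ ground state of the multiplet $\phi$. Let $\omega_0$ be the same sum for the gaugino ground state, which has $t_\alpha=\alpha\cdot\rho/K$. Charge conjugation reverses both $\omega$ and $(-1)^{F-1/2}$, so conjugate states contribute equally. We obtain

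$$\boxed{\;\tilde\Delta_a=\kappa b_a+2\sum_\phi T_a(\phi)\,\omega_\phi-2T(G_a)\,\omega_0+\sum_{i,\,Q,\,h<0}N_i(h,Q)\Big(Q^2+\frac{k_a}2h\Big)\lambda_i(-h)\;} \tag{34}$$

The last sum runs over the left-moving internal states with $L_0=1+h<1$. By eq. (33), such a state contributes only if at most one of its right-moving factors has vanishing index.

If no state with $L_0<1$ is charged, the last sum is proportional to $k_a$. Threshold differences then depend on massless data alone. This holds for $E_6$ and $E_8$ in every $(2,2)$ model of our class, since each charged multiplet contains a current descendant or a left-moving Ramond state, of weight at least one. Hence

$$\tilde\Delta_{E_6}-\tilde\Delta_{E_8}=\kappa(b_{E_6}-b_{E_8})+6\sum_{\phi\in27,\overline{27}}\omega_\phi+36\,\omega_0 . \tag{35}$$

## 4. APPLICATIONS TO UNIFICATION

All decimals computed below are evaluations of closed formulas, using $\Phi(\frac13)=0.6822704$, $\Phi(\frac15)=1.3720041$ and $\Phi(\frac25)=0.3984440$.

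### 4.1 $Z_3$ orbifolds

The three planes carry the same label $x$, so the primitive is $-3L_x$. Split $b_a=b_a^U+b_a^T$ into untwisted and twisted parts. Let $X_l={\rm Tr}_{L_0=l}[Q_a^2-\frac12k_a(1-l)]$, where the trace covers the left-moving states of the first twisted sector at all fixed points. Modular invariance restricts $h$ to $\mathbb Z$ in the untwisted sector and to $\frac13\mathbb Z$ in the twisted ones.

For $x_1=0$, Section 3.1 gives $\ell_x(0)/\overline{E^{(0)}_x}=2\ln3-6\Phi(\frac13)$ and $\ell_x(1)=0$.

The six twisted labels are related by $\tau\to\tau+1$ and $x\to-x$, so they contribute equally. For $x=(\frac13,0)$ we have $E^{(0)}_x=\frac16$, and $\ell_x(h)=-\Phi(\frac13),\,-\ln3,\,-2\ln2$ at $h=0,\frac13,\frac23$. The normalization is fixed by noting that a twisted state with $L_0=1$ adds $Q_a^2$ to $b_a^T$. Eq. (14) becomes

$$\tilde\Delta_a=\big[\kappa-6\Phi(\tfrac13)\big]b_a+(2b_a^U-6X_{2/3})\ln3-12X_{1/3}\ln2 . \tag{36}$$

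We now use the sum rule of Section 2.3, with $E_x$ in place of $L_x$. The relevant expansions are $E_{(0,1/3)}=\frac{i\sqrt3}6(1+6q+\cdots)$ and $E_{(1/3,0)}=\frac16+q^{1/3}+O(q)$. The left-moving vacuum enters like a gaugino with $Q_a^2\to-k_a/2$. This gives $b_a^U+9k_a=b_a^T+6X_{2/3}$, and therefore

$$\tilde\Delta_a=b_a\Delta-9k_a\ln3-12X_{1/3}\ln2,\qquad \Delta=\kappa+\ln3-6\Phi(\tfrac13)=0.068001 . \tag{37}$$

Eq. (37) holds for asymmetric as well as symmetric $Z_3$ orbifolds. In the symmetric case, a twisted state with $L_0=\frac13$ has no gauge momentum. The form $b_a\Delta+k_aY$ proposed in [5] is then exact for every embedding and every set of Wilson lines. Its universal part is $Y=-9\ln3+4n_0\ln2$, where $n_0$ counts the fixed points with trivial local shift.

For the standard embedding we find $\tilde\Delta_{SU(3)}=\tilde\Delta_{E_6}$ and $\tilde\Delta_{SU(3)}-\tilde\Delta_{E_8}=162\Delta=11.016$. Both agree with Kaplunovsky [1], who found the equality and a difference close to 11.

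We do not reproduce the estimate $\Delta\simeq0.079$ of [5]. Nor do we reproduce the differences between the entries $2.95$, $1.55$ and $1.69$ listed for this model in Table 1 of [2]. The back-reaction term omitted in those papers cancels from such differences.

### 4.2 The quintic Gepner model

For a minimal model, $\mu$ and $\nu$ are integers and $\alpha=2$. With $p=(\mu+\nu)/2$ and $p'=(\mu-\nu)/2$, eq. (31) reads

$$\lambda(h)=\sum_{\substack{Mn=Kh\\ M\equiv p,\ n\equiv-p'\ (K)}}{\rm sgn}(M)\ln\frac Mn . \tag{38}$$

The index is $+1$ if $p'\equiv0$, is $-1$ if $p\equiv0$, and vanishes otherwise.

The quintic model [9] has five factors with $K=5$. A left-moving Neveu-Schwarz primary $[l,m]$, with $|m|\le l\le3$ and $l-m$ even, has weight $(l(l+2)-m^2)/20$ and charge $m/5$. A product with $\sum m_r\in5\mathbb Z$ is paired with the right-moving labels

$$\mu_r=l_r+1,\qquad \nu_r=m_r+2s+1,\qquad s\in Z_5 .$$

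Since $F$ is the total fermion number minus $\sum\nu_r/5$, the coefficient of this pairing in eq. (6) is $-(-1)^{\sum m_r/5}$.

The gauge group is $E_8\times E_6\times U(1)^4$. The four abelian couplings are equal by permutation symmetry. We take $Q=\sqrt{5/12}\,(J_1-J_2)$, where $J_r$ is the left-moving charge of factor $r$, so that the level is one. The average of $120Q^2$ over permutations is $25\sum_r(J_r-\bar J)^2$, with $\bar J$ the mean of the $J_r$.

*States with $L_0<1$.* Unitarity and the GSO projection force these to be $E_6\times E_8$ singlets, and products of primaries with $\sum m_r=0$. At least four factors must have non-zero index. The available primaries are:

- for $s=0$, the $[l,l]$, with index $+1$;
- for $s=1$, $[1,-1]$, $[2,0]$, $[3,1]$ with index $+1$, and $[3,3]$ with index $-1$;
- for $s=2$, $[2,-2]$, $[3,-1]$ with index $+1$, and $[2,2]$, $[3,1]$ with index $-1$.

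The values $s=3,4$ are conjugate to $s=1,0$. Table 1 lists all the solutions.

*Massless states.* The 101 multiplets in the $27$ are the products $\bigotimes[l_r,l_r]$ with $\sum l_r=5$ and $s=0$. The single $\overline{27}$ is $[1,-1]^5$ with $s=1$. One supercurrent mode acting on these states gives $305+5$ singlets. A further 20 singlets are the permutations of $[1,-1]^3[3,3][2,0]$ with $s=1$.

Table 2 gives the values of $\omega_\phi$ in terms of

$$w_1=\tfrac3{10}\ln5-\Phi(\tfrac15),\qquad w_2=\tfrac1{10}\ln5-\Phi(\tfrac25).$$

For the gauginos, $\omega_0=5w_1$.

Inserting the two tables into eq. (34), and writing $Y_0=-112\ln2-33\ln3-5\ln5$, we obtain

$$\begin{aligned}
\tilde\Delta_{E_8}&=-90\kappa-300w_1+Y_0=-130.853,\\
\tilde\Delta_{E_6}&=270\kappa+780w_1+360w_2+Y_0=-73.976,\\
\tilde\Delta_{U(1)}&=161\kappa+\tfrac{1438}3w_1+172w_2+\tfrac{92}3\ln2+\tfrac{17}3\ln3+Y_0=-68.367 .
\end{aligned} \tag{39}$$

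*A check.* By eq. (28), the holomorphic vector $\sum_x\overline{C(x)}E_{2x}$ transforms like $\Lambda$, so it must give zero when used in place of $\Lambda$. Its coefficients are $\sum{\rm sgn}\,M$ over $M\equiv2p$, $n\equiv2p'$, $Mn=5h$. They appear in the last column of Table 1. Its constant terms replace $(w_1,w_2)$ by $(\frac1{10},-\frac3{10})$.

With these replacements, the term in $k_ah/2$ gives $+30$ for each group. The terms in $Q^2$ give $-30$ for $E_8$, $78-108$ for $E_6$, and $-\frac{11}3-\frac{79}3$ for $U(1)$. All three sums vanish, which tests the signs and multiplicities in both tables.

*Unification.* The ratio $(\tilde\Delta_a-\tilde\Delta_{E_8})/(b_a-b_{E_8})$ equals $\kappa+3w_1+w_2=0.15799$ for $E_6$, and $0.24895$ for $U(1)$. The form $b_a\Delta+k_aY$ therefore fails in this model. The two couplings cross the $E_8$ coupling at $1.082\,M_X$ and $1.133\,M_X$, respectively.

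These shifts of scale are small, as for orbifolds. The shift of the coupling itself is much larger: $|\tilde\Delta_{E_8}|$ is about eight times its value in the standard $Z_3$ orbifold, and about 40% of the tree level term when $4\pi/g_X^2=25$.

## 5. CONCLUSIONS

The moduli independent thresholds, which ref. [2] estimated numerically for a sample of symmetric orbifolds, are given exactly by the finite sum (14), back-reaction included. The same formula gives the complete one loop couplings of Gepner and Kazama-Suzuki vacua with arbitrary left-movers. This is possible because the supersymmetric index of a coset is the Eisenstein series (27), with one term for each root of $G/H$.

The formula also explains why the infinite tower of massive states can have so mild an effect on the unification scale. Its entire contribution is fixed by the left-moving states with $L_0\le1$. For groups under which no state with $L_0<1$ is charged, the massless spectrum alone fixes the threshold differences.

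We have not treated cosets that require resolved fixed point characters, the $N=2$ sectors of refs. [3,4], or deformations away from the solvable points. For the last problem, eq. (39) supplies an exact value at the Gepner point of the quintic. We have not compared it with the results of ref. [11].

## TABLES

**Table 1.** Contributing left-moving states of the quintic model with $L_0<1$. The second column is the factor on which $\lambda$ is evaluated. The other four factors supply their indices, and "degree $d$" means any four primaries $[l,l]$ with $\sum l=d$. The number counts all positions of the factors, and $\sum Q^2$ runs over all states of the row. The last two columns give the coefficient per state, including the indices and the pairing sign. Rows with $s=0,1$ must be counted twice, to include their conjugates.

| $s$ | Factor | Other four | $(p,p')$ | $L_0$ | Number | $120\sum Q^2$ | Signed $\lambda$ | Check |
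|---|---|---|---|---|---|---|---|---|
| 0 | $[0,0]$ | degree 0 | $(1,0)$ | 0 | 5 | 0 | $\ln5$ | 0 |
| 0 | $[1,-1]$ | degree 1 | $(1,1)$ | 1/5 | 20 | 40 | $4\ln2$ | $-1$ |
| 0 | $[2,-2]$ | degree 2 | $(1,2)$ | 2/5 | 50 | 340 | $\ln3$ | $+1$ |
| 0 | $[3,-3]$ | degree 3 | $(1,3)$ | 3/5 | 100 | 1440 | $\ln2$ | $-1$ |
| 0 | $[2,0]$ | degree 0 | $(2,1)$ | 2/5 | 5 | 0 | $\ln3$ | $+1$ |
| 0 | $[3,-1]$ | degree 1 | $(2,2)$ | 4/5 | 20 | 40 | 0 | $+1$ |
| 1 | $[0,0]$ | $[1,-1]^3[3,3]$ | $(2,4)$ | 3/5 | 20 | 240 | $\ln2$ | $-1$ |
| 2 | $[0,0]$ | $[2,2]^2[2,-2]^2$ | $(3,3)$ | 4/5 | 30 | 480 | 0 | $-1$ |

**Table 2.** Massless chiral multiplets of the quintic model. The first column gives the labels $l_r$ of the $27$ or $\overline{27}$. Singlets obtained from it by a supercurrent mode are in the same row, and the 20 remaining singlets are in the second row. The charge sum for the $27$ and $\overline{27}$ is per component and must be multiplied by 27.

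| Labels | $\omega_\phi$ | $27,\overline{27}$ | $120\sum Q^2$ | Singlets | $120\sum Q^2$ |
|---|---|---|---|---|---|
| $(32000),(22100)$ | $2w_1-w_2$ | 50 | 280 | 130 | 2080 |
| $(31100),(21110)$ | $w_1+2w_2$ | 50 | 220 | 190 | 3540 |
| $(11111)$ | $5w_2$ | 2 | 0 | 10 | 200 |
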